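\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\orb}{\mathsf{orb}}
\newcommand{\Fmon}{F_{\mathsf{mon}}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of Swaminathan's parametrization\\ of square roots of the inverse different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

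\begin{abstract}
\noindent Swaminathan showed that, in the ring attached to a binary form, square roots of the class of the inverse different correspond to certain orbits of pairs of symmetric matrices. We prove this theorem, including the description of the image and of the stabilizers, by elementary linear algebra. A single polynomial division gives a closed formula for the whole multiplication table of a square root. Both the correspondence and its inverse can be read off from that formula.
\end{abstract}

\section{Introduction}

\subsection{The parametrization}

Hecke proved that the different of a number field is a square in the class group~\cite[Theorem~176]{Hecke}. This led Ellenberg to ask whether cubic rings equipped with a square root of the class of the inverse different admit an orbit parametrization in the style of Bhargava (see~\cite{MO}). Swaminathan~\cite{Sw} found one for the rings defined by binary forms of every degree $n\geq 3$.

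Let $F$ be a primitive separable integral binary form of degree $n\geq 3$ with $f_0=F(1,0)\neq 0$, and write $R_F$ for the ring of functions on the subscheme $F=0$ of $\mathbb P^1_\Z$. Put $G_n=\SL_n$ for odd $n$ and $G_n=\{g\in\GL_n:\det g=\pm1\}$ for even $n$. This group acts on pairs of symmetric matrices by $g\cdot(A,B)=(gAg^T,gBg^T)$. The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{Swaminathan~\cite[Theorem~1]{Sw}}]\label{thm-main}
There is a natural injection from the equivalence classes of square roots of the class of the inverse different of $R_F$ to the $G_n(\Z)$-orbits of pairs $(A,B)\in\Z^2\otimes\Sym_2\Z^n$ satisfying
\[
\det(xA+yB)=\pm f_0^{-1}F(x,f_0y).
\]
Among the pairs with $\det A=\pm1$ and $\det(xA+yB)$ separable, those obtained from some $F$ with leading coefficient $f_0$ are singled out by congruence conditions modulo $f_0^{n-1}$.
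\end{theorem}

Square roots and their equivalence are defined in \S\ref{sec-orbit}, exactly as in~\cite{Sw}. There we prove the four statements that make up the precise form of the parametrization~\cite[Theorems~14 and~18, Propositions~17 and~20]{Sw}: the determinant formula, injectivity, the criterion for lying in the image, and the computation of stabilizers. These do not require $F$ to be primitive, and the proofs work over any integral domain. In \S\ref{sec-cong} we find that, apart from the primitivity of $F$, the congruences in Theorem~\ref{thm-main} are
\begin{equation}\label{eq-cong}
\det(f_0tA+B)\equiv 0 \pmod{f_0^{n-1}}
\qquad\text{and}\qquad
\adj(f_0tA+B)\equiv 0\pmod{f_0^{n-2}},
\end{equation}
where $t$ is an indeterminate and $\adj$ denotes the adjugate.

The parametrization has been applied to $2$-torsion in class groups~\cite{Sw}, to superelliptic equations~\cite{super}, and to $2$-Selmer groups~\cite{BSS}. Those applications also need orbit-counting arguments, and we do not revisit them.

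\subsection{Relation to earlier work}

Theorem~\ref{thm-main} is a variant of the parametrizations of Bhargava~\cite{Bh} for $n=3$ and Wood~\cite{Wood2} for general $n$. The only earlier proof we know is the original one~\cite[\S2.2]{Sw}; the papers~\cite{BSS,super} quote the result from there.

That proof starts from the theorem of Simon~\cite{Simon} and Wood~\cite{Wood1} that an explicit ideal $I_F^{n-2}$ represents the class of the inverse different. It then draws on three results of~\cite{Wood2}: a coefficient identity (Corollary~2.2), a duality for maps into $I_F^{n-2}$ (Proposition~2.5), and a criterion for an abstract module to be a fractional ideal (Proposition~5.4). To invert the construction, it builds a module over a monogenic subring of $R_F$, extends the action to $R_F$, realizes the module as an ideal, and obtains a pairing through two tensor--Hom adjunctions. Finally, it shows that this pairing is a multiple of the product. In our proof, Lemma~\ref{lem-key} replaces all four quoted results, and the inverse is given by a formula.

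The ideas behind that lemma are classical. Viewing the basis of an ideal as an eigenvector is Taussky's approach~\cite{Ta1} to the theorem of Latimer and MacDuffee~\cite{LM}; see~\cite{Ta2} for its connection with symmetric matrices in the monic case. The difference quotient~\eqref{eq-diff} is the one in Euler's dual basis lemma (cf.~\cite[III, \S6]{Serre}), and its consequence~\eqref{eq-dual} is equivalent to~\cite[Proposition~2.1]{Wood2}. Bhargava~\cite{Bh} also recovers the basis of an ideal from its multiplication table. Treating such a table as an adjugate matrix is the principle of Dixon's construction of symmetric determinantal representations of plane curves~\cite{Dixon} (see~\cite[\S4]{PV}). From~\cite[Lemma~15]{Sw} we keep the evaluation of $\det A$ by means of an antitriangular matrix.

\subsection{Method of proof}

Let $\theta$ be a root of $f(t)=F(t,1)$. A square root consists of an ideal, with basis $b=(b_1,\dots,b_n)$, and a scalar $\alpha$. Let $\Theta$ be the matrix with $\theta b=b\Theta$, and write the multiplication table $(b_ib_j/\alpha)$ as $M(\theta)$, where $M(t)$ has degree less than $n$. Then $M(t)(t-\Theta)$ has degree at most $n$ and vanishes modulo $f$. Hence
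\[
M(t)\,(t-\Theta)=f(t)\,A
\]
for a constant matrix $A$, and we take $B=-f_0A\Theta$. Solving this equation gives $M(t)=f_0A\adj(t-\Theta)$. So the pair $(A,B)$ determines the table, the table determines the square root, and all integrality conditions are visible in the coefficients of the adjugate.

\section{Orbit parametrization}

Let $R$ be an integral domain with fraction field $K$. Let $F=\sum_{i=0}^nf_ix^{n-i}y^i\in R[x,y]$ be separable over $K$, with $n\geq3$ and $f_0\neq0$. Put
\[
f(t)=F(t,1),\qquad \Fmon(x,y)=f_0^{-1}F(x,f_0y),\qquad \inv(X)=(-1)^{\lfloor n/2\rfloor}\det X .
\]
Vectors are rows, scalars stand for scalar matrices where appropriate, and linear functionals are applied to matrices entry by entry.

\subsection{The ring of a binary form and its inverse different}\label{sec-ring}

Let $\theta$ be the class of $t$ in the \'etale algebra $K_F=K[t]/(f)$. Define
\begin{align*}
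p_0(t)&=1, & p_i(t)&=f_0t^i+f_1t^{i-1}+\dots+f_{i-1}t,\\
w_0(t)&=f_0t^{n-1}+f_1t^{n-2}+\dots+f_{n-1}, & w_i(t)&=t^{n-1-i},
\end{align*}
for $1\leq i\leq n-1$. Dividing each $t^k-s^k$ by $t-s$, and separating the terms free of $s$ from the others, gives
\begin{equation}\label{eq-diff}
\frac{f(t)-f(s)}{t-s}=\sum_{i=0}^{n-1}p_i(s)\,w_i(t).
\end{equation}
The elements $\zeta_i=p_i(\theta)$ form a $K$-basis of $K_F$, as do the elements $\omega_i=w_i(\theta)$. Set
\[
R_F=R\langle\zeta_0,\dots,\zeta_{n-1}\rangle,\qquad
J=R\langle\omega_0,\dots,\omega_{n-1}\rangle=R\langle1,\theta,\dots,\theta^{n-2},\zeta_{n-1}\rangle .
\]
The first is the standard model of the ring of $F$: it is a subring of $K_F$, isomorphic to the ring of functions on the subscheme $F=0$ of $\mathbb P^1_R$ (see~\cite[Proposition~1.1]{Nak} and~\cite[Theorem~2.4]{Wood1}). We quote nothing else about it. The second is the module called $I_F^{n-2}$ in~\cite{Sw}. Let $\tau\colon K_F\to K$ be the $\omega_0$-coordinate in the basis $(\omega_i)$. Thus $\tau(\theta^k)=0$ for $0\leq k\leq n-2$, and $\tau(\theta^{n-1})=f_0^{-1}$.

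Each $K$-basis $b=(b_1,\dots,b_n)$ of $K_F$ determines a matrix $\Theta\in\Mat_n(K)$ by $\theta b=b\Theta$, and this matrix has characteristic polynomial $f/f_0$. As $f$ is separable, all matrices with that characteristic polynomial are conjugate over $K$, so each of them comes from a basis. Since $f(\Theta)=0$, identity~\eqref{eq-diff} yields
\begin{equation}\label{eq-D}
D(t)\,(t-\Theta)=f(t),\qquad\text{where}\quad D(t)=\sum_{i=0}^{n-1}p_i(\Theta)\,w_i(t).
\end{equation}
Note that $\tau(D(\theta))=p_0(\Theta)$ is the identity matrix.

\begin{lemma}\label{lem-key}
Let $b$, $\Theta$ and $D$ be as above. For $v\in K_F^n$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $v=\kappa b$ for some $\kappa\in K_F$;
\item[\textup{(b)}] $v\Theta=\theta v$;
\item[\textup{(c)}] $v=aD(\theta)$ for some $a\in K^n$, which is then necessarily $\tau(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
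Condition (b) says that the $K$-linear map $K_F\to K_F$ sending $b_j$ to $v_j$ commutes with multiplication by $\theta$. This means that the map is $K_F$-linear, which is (a).

Now lift $v$ to a vector $\tilde v(t)$ of polynomials of degree less than $n$. The entries of $\tilde v(t)(t-\Theta)$ have degree at most $n$, so (b) holds if and only if $\tilde v(t)(t-\Theta)=af(t)$ for some $a\in K^n$. By~\eqref{eq-D}, and because $t-\Theta$ is invertible over $K(t)$, this is the same as $\tilde v(t)=aD(t)$. That is (c), since $D$ has degree less than $n$.
\end{proof}

\begin{corollary}\label{cor-different}
The inverse different $\{u\in K_F:\Tr(uR_F)\subset R\}$ equals $f'(\theta)^{-1}J$. In particular, $J$ is a fractional ideal of $R_F$ in the class of the inverse different.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-key} gives $b=\tau(b)D(\theta)=\sum_i\tau(\zeta_ib)\,\omega_i$. By linearity,
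\begin{equation}\label{eq-dual}
u=\sum_{i=0}^{n-1}\tau(\zeta_iu)\,\omega_i\qquad\text{for all }u\in K_F .
\end{equation}
Therefore $J=\{u:\tau(uR_F)\subset R\}$. Computing the trace in the basis $(\omega_i)$, we also get $\Tr(u)=\sum_i\tau(\zeta_iu\omega_i)=\tau(f'(\theta)u)$, because $\sum_i\zeta_i\omega_i=f'(\theta)$ by~\eqref{eq-diff}.
\end{proof}

\subsection{Construction of the orbit and of its inverse}\label{sec-orbit}

For a $K$-basis $b$ of $K_F$, let $\N(b)$ be the determinant of the matrix expressing $b$ in terms of $(\zeta_0,\dots,\zeta_{n-1})$. A \emph{based fractional ideal} is an $R_F$-submodule $I\subset K_F$ given as the $R$-span of such a basis, and its norm is $\N(I)=\N(b)$. For example, $\N(J)=f_0^{2-n}$ for the basis $(1,\theta,\dots,\theta^{n-2},\zeta_{n-1})$. On elements of $K_F$, the symbol $\N$ denotes the usual norm to $K$.

Fix $r\in R^\times$. Following~\cite{Sw}, a \emph{square root} of the class of the inverse different is a based fractional ideal $I$ together with an element $\alpha\in K_F^\times$ such that
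\begin{equation}\label{eq-root}
I^2\subset\alpha J\qquad\text{and}\qquad \N(I)^2=r\N(\alpha)\N(J).
\end{equation}
We denote it by $(b,\alpha)$, where $b$ is the basis of $I$. We declare $(b,\alpha)$ \emph{equivalent} to $(\kappa bg^T,\kappa^2\alpha)$ for all $\kappa\in K_F^\times$ and $g\in G_n(R)$, and we write $H_{F,r}$ for the set of equivalence classes. When $R=\Z$, every invertible ideal $I$ with $I^2=\alpha J$ satisfies~\eqref{eq-root} with $r=1$ or $r=-1$, since the absolute norm is multiplicative on invertible ideals. So the definition covers all square roots in the class group.

We first make the construction with no integrality assumptions.

\begin{theorem}\label{thm-construct}
Let $b$ be a $K$-basis of $K_F$ with $\theta b=b\Theta$, and let $c\in K_F$. Let $A$ and $-B$ be the symmetric matrices of $\omega_0$-coordinates and of $\omega_1$-coordinates of the table $c\,b^Tb=(c\,b_ib_j)$. Then
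\begin{equation}\label{eq-table}
c\,b^Tb=AD(\theta)=\sum_{i=0}^{n-1}A\,p_i(\Theta)\,\omega_i,\qquad B=-f_0A\Theta,
\end{equation}
and
\begin{equation}\label{eq-inv}
\inv(xA+yB)=f_0^{n-2}\N(b)^2\N(c)\,\Fmon(x,y).
\end{equation}
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem-key} to each row of $c\,b^Tb$ gives the first formula in~\eqref{eq-table}. Comparing $\omega_1$-coordinates gives the second. Consequently
\[
\inv(xA+yB)=\inv(A)\det(x-f_0y\Theta)=\inv(A)\,\Fmon(x,y).
\]
To find $\inv(A)$, write $b=(1,\theta,\dots,\theta^{n-1})h$ and $cb=bC$ with $h,C\in\Mat_n(K)$, so that $\det h=f_0^{n-1}\N(b)$ and $\det C=\N(c)$. Then $A=\tau(b^Tb)\,C=h^TShC$, where $S=(\tau(\theta^{i+j}))_{0\leq i,j<n}$. The matrix $S$ has zeros above the antidiagonal and $f_0^{-1}$ along it. Hence $\inv(S)=f_0^{-n}$, and~\eqref{eq-inv} follows.
\end{proof}

For a square root $(b,\alpha)$ we take $c=\alpha^{-1}$. The first condition in~\eqref{eq-root} says that the table has entries in $J$, so $A$ and $B$ have entries in $R$. By~\eqref{eq-inv}, the second says exactly that $\inv(xA+yB)=r\Fmon$. Passing to $(\kappa bg^T,\kappa^2\alpha)$ multiplies the table by $g$ on the left and by $g^T$ on the right, so it replaces $(A,B)$ by $g\cdot(A,B)$. We obtain a map
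\[
\orb_{F,r}\colon H_{F,r}\longrightarrow
G_n(R)\big\backslash\big\{(A,B)\in R^2\otimes\Sym_2R^n:\inv(xA+yB)=r\Fmon(x,y)\big\},
\]
and every pair in the orbit $\orb_{F,r}(b,\alpha)$ comes from a square root equivalent to $(b,\alpha)$.

\begin{remark}
The pair attached to $(b,\alpha)$ in~\cite{Sw} is our $(-A,-B)$. Negation commutes with $G_n$ and preserves $A^{-1}B$, so the results below carry over to that convention. The only change is a factor $(-1)^n$ in $\inv(xA+yB)$. This factor is omitted in~\cite[Lemma~15]{Sw}, and it has no effect on Theorem~\ref{thm-main}.
\end{remark}

\begin{proposition}\label{prop-inj}
If two square roots $(b,\alpha)$ and $(b',\alpha')$ give the same pair $(A,B)$, then $(b',\alpha')=(\kappa b,\kappa^2\alpha)$ for some $\kappa\in K_F^\times$. In particular, $\orb_{F,r}$ is injective.
\end{proposition}

\begin{proof}
By~\eqref{eq-table}, the pair determines both $\Theta=-f_0^{-1}A^{-1}B$ and the table. Lemma~\ref{lem-key} therefore gives $b'=\kappa b$, and $\kappa$ is a unit because $b'$ spans $K_F$. The equality of tables reads $\kappa^2b_ib_j/\alpha'=b_ib_j/\alpha$. The products $b_ib_j$ span $K_F$, so $\alpha'=\kappa^2\alpha$.
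\end{proof}

To determine the image, we use~\eqref{eq-table} as the definition of the table.

\begin{theorem}\label{thm-image}
Suppose that $(A,B)\in R^2\otimes\Sym_2R^n$ satisfies $\inv(xA+yB)=r\Fmon(x,y)$, and put $\Theta=-f_0^{-1}A^{-1}B$. The orbit of $(A,B)$ belongs to $\orb_{F,r}(H_{F,r})$ if and only if
\begin{equation}\label{eq-integral}
p_i(\Theta)\in\Mat_n(R)\qquad\text{for }1\leq i\leq n-1 .
\end{equation}
\end{theorem}

\begin{proof}
For any basis $b$ with $\theta b=b\Theta$ we have $\zeta_ib=b\,p_i(\Theta)$. So~\eqref{eq-integral} says precisely that the $R$-span $I$ of $b$ is an $R_F$-module. This proves necessity.

Conversely, assume~\eqref{eq-integral}. The characteristic polynomial of $\Theta$ is $f/f_0$, so such a basis $b$ exists, and $I$ is a based fractional ideal. Put
\[
M=AD(\theta)=\sum_{i=0}^{n-1}A\,p_i(\Theta)\,\omega_i .
\]
This matrix has entries in $J$ by~\eqref{eq-integral}. It is symmetric, because $A\Theta=-f_0^{-1}B=\Theta^TA$. By Lemma~\ref{lem-key} its rows are multiples of $b$, say $M=u^Tb$ with $u\in K_F^n$. Choose $e\in K^n$ with $be^T=1$, and let $c=ue^T\in K_F$. Then
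\[
u^T=Me^T=M^Te^T=c\,b^T,\qquad\text{so}\qquad M=c\,b^Tb .
\]
The $\omega_0$- and $\omega_1$-coordinates of $M$ are $A$ and $-B$, so $(A,B)$ is the pair attached to $(b,c)$ in Theorem~\ref{thm-construct}. By~\eqref{eq-inv} we have $f_0^{n-2}\N(b)^2\N(c)=r$. Thus $c$ is a unit, and $\alpha=c^{-1}$ satisfies the norm condition in~\eqref{eq-root}. Finally, $I^2\subset\alpha J$ because $M$ has entries in $J$.
\end{proof}

In the next statement we identify $\End_{R_F}(I)$ with $\{\kappa\in K_F:\kappa I\subset I\}$ by extending scalars to $K$.

\begin{proposition}\label{prop-stab}
Let $(A,B)$ come from a square root $(b,\alpha)$ with ideal $I$. Its stabilizer in $G_n(R)$ is isomorphic to $\End_{R_F}(I)^\times[2]$ for even $n$, and to the subgroup of elements of norm $1$ for odd $n$.
\end{proposition}

\begin{proof}
The pair $g\cdot(A,B)$ comes from $(bg^T,\alpha)$. By Proposition~\ref{prop-inj}, it equals $(A,B)$ exactly when $bg^T=\kappa b$ with $\kappa^2=1$, that is, when $g^T$ is the matrix of multiplication by such a $\kappa$. This matrix has entries in $R$ if and only if $\kappa I\subset I$, and its determinant is $\N(\kappa)=\pm1$.
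\end{proof}

\subsection{The congruence conditions}\label{sec-cong}

From now on $R=\Z$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The maps $\orb_{F,1}$ and $\orb_{F,-1}$ are injective and have disjoint images. Together with Corollary~\ref{cor-different}, this proves the first assertion.

For the second, take an integral pair with $\det A=\pm1$ and $\det(xA+yB)$ separable, and put $\Theta=-f_0^{-1}A^{-1}B$. The only form with leading coefficient $f_0$ from which the pair could arise is $F(x,y)=f_0\det(x-y\Theta)\in\Q[x,y]$. This form is separable, and $\inv(xA+yB)=\pm\Fmon$. Let $P=f_0tA+B=f_0A(t-\Theta)$. Using~\eqref{eq-D} over $\Q$, we find
\[
\det P=\pm f_0^{n-1}f(t),\qquad
\adj P=\pm f_0^{n-2}D(t)A^{-1},\qquad
D(t)=w_0(t)+\sum_{i=1}^{n-1}p_i(\Theta)\,t^{n-1-i}.
\]
The first congruence in~\eqref{eq-cong} therefore says that $F$ is integral. In that case $w_0$ is integral too, and the second congruence is equivalent to~\eqref{eq-integral}. By Theorem~\ref{thm-image}, the pair arises from an integral form with leading coefficient $f_0$ if and only if~\eqref{eq-cong} holds.

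It remains to see that, given~\eqref{eq-cong}, the primitivity of $F$ depends only on $(A,B)$ modulo $f_0^{n-1}$. For $E\in\Mat_n(\Z[t])$ we have
\[
\det(P+f_0^{n-1}E)\equiv\det P+f_0^{n-1}\Tr(E\adj P)\equiv\det P\pmod{f_0^{n}},
\]
because $n\geq3$ and hence $f_0$ divides $\adj P$. So the residue of $(A,B)$ modulo $f_0^{n-1}$ determines $F$ modulo $f_0$ up to sign. Since $f_0$ is a coefficient of $F$, this decides whether $F$ is primitive.
\end{proof}

The proof of the parametrization is now complete. We end by noting that the same matrix $D(t)$ quickly gives the sharper description of the image due to Bhargava, Shankar and Swaminathan~\cite{BSS} (see also~\cite[Remark~19]{Sw}).

\begin{proposition}
If $F$ is primitive, then~\eqref{eq-integral} holds if and only if every $k\times k$ minor of $B$ is divisible by $f_0^{k-1}$, for $1\leq k\leq n$. This condition depends only on $B$ modulo $f_0$.
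\end{proposition}

\begin{proof}
Call a matrix over $\Q[t]$ \emph{good} if all its minors lie in $f_0^{-1}\Z[t]$. The stated condition is that $f_0^{-1}B$ is good. By multilinearity of minors, adding a matrix over $\Z[t]$ preserves goodness, which proves the last assertion. By the Cauchy--Binet formula, so does multiplying by an element of $\GL_n(\Z)$. Hence $f_0^{-1}B$ is good if and only if $t-\Theta$ is.

On the other hand,~\eqref{eq-integral} says that $D(t)=f(t)(t-\Theta)^{-1}=f_0\adj(t-\Theta)$ is integral. This certainly holds if $t-\Theta$ is good. Conversely, suppose that $D(t)$ is integral, and let $m$ be a minor of $t-\Theta$ of size $n-k$, where $1\leq k\leq n-1$. By Jacobi's formula for the minors of an inverse, $\pm f(t)^{k-1}f_0m$ is a $k\times k$ minor of $D(t)$. As $f$ is primitive, Gauss's lemma gives $f_0m\in\Z[t]$. Since also $f_0\det(t-\Theta)=f$, the matrix $t-\Theta$ is good.
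\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} M.~Bhargava. Higher composition laws II: On cubic analogues of Gauss composition. \emph{Ann. of Math. (2)}, 159(2):865--886, 2004.

\bibitem{BSS} M.~Bhargava, A.~Shankar, and A.~Swaminathan. The second moment of the size of the $2$-Selmer group of elliptic curves. arXiv:2110.09063, 2021.

\bibitem{Dixon} A.~C. Dixon. Note on the reduction of a ternary quantic to a symmetrical determinant. \emph{Proc. Cambridge Philos. Soc.}, 11:350--351, 1902.

\bibitem{MO} M.~Emerton. Does (the ideal class of) the different of a number field have a canonical square root? MathOverflow, 2011. \url{https://mathoverflow.net/q/52815}.

\bibitem{Hecke} E.~Hecke. \emph{Lectures on the theory of algebraic numbers}. Graduate Texts in Mathematics 77. Springer, 1981.

\bibitem{LM} C.~G. Latimer and C.~C. MacDuffee. A correspondence between classes of ideals and classes of matrices. \emph{Ann. of Math. (2)}, 34(2):313--316, 1933.

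\bibitem{Nak} J.~Nakagawa. Binary forms and orders of algebraic number fields. \emph{Invent. Math.}, 97(2):219--235, 1989.

\bibitem{PV} D.~Plaumann and C.~Vinzant. Determinantal representations of hyperbolic plane curves: An elementary approach. arXiv:1207.7047, 2012.

\bibitem{Serre} J.-P. Serre. \emph{Local fields}. Graduate Texts in Mathematics 67. Springer, 1979.

\bibitem{Simon} D.~Simon. A ``class group'' obstruction for the equation $Cy^d=F(x,z)$. \emph{J. Th\'eor. Nombres Bordeaux}, 20(3):811--828, 2008.

\bibitem{super} A.~Swaminathan. Most odd-degree binary forms fail to primitively represent a square. arXiv:1910.12409, 2019.

\bibitem{Sw} A.~Swaminathan. A new parametrization for ideal classes in rings defined by binary forms, and applications. arXiv:2011.13578, 2020.

\bibitem{Ta1} O.~Taussky. On a theorem of Latimer and MacDuffee. \emph{Canad. J. Math.}, 1:300--302, 1949.

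\bibitem{Ta2} O.~Taussky. On the similarity transformation between an integral matrix with irreducible characteristic polynomial and its transpose. \emph{Math. Ann.}, 166:60--63, 1966.

\bibitem{Wood1} M.~M. Wood. Rings and ideals parameterized by binary $n$-ic forms. \emph{J. Lond. Math. Soc. (2)}, 83(1):208--231, 2011.

\bibitem{Wood2} M.~M. Wood. Parametrization of ideal classes in rings associated to binary forms. \emph{J. Reine Angew. Math.}, 689:169--199, 2014.

\end{thebibliography}

\end{document}
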